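\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\\}

\title{Optimality of disks in a nonlocal isoperimetric problem\\ with dipolar repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Muratov and Simon showed that the minimizers of a planar isoperimetric problem with regularized dipolar repulsion are disks if the dipolar strength is subcritical and the cutoff is small enough. We prove that for small cutoffs disks have the lowest energy per unit mass in the subcritical, critical and supercritical regimes alike. For the critical limit energy this is a sharp logarithmic interpolation inequality. The disk is the unique minimizer up to an explicit mass, which is optimal within a factor of $1.45$, and generalized minimizers of large mass consist of equal disks.
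\end{abstract}

\section{Introduction}

Thin layers of dipoles oriented normally to a plane, such as ferromagnetic films and Langmuir monolayers, break up into round droplets or into stripes. Both patterns result from the competition between line tension and dipolar repulsion, and their energies are close. It is natural to ask whether one of them is optimal among all shapes.

Questions of this kind have recently been answered for the Coulomb kernel. Chodosh and Gianocca \cite{CG} proved that minimizers of Gamow's liquid drop model are balls whenever they exist, and Luo and Wei \cite{LW} obtained the planar counterpart. More singular kernels behave differently, since the nonlocal term then competes with the perimeter at leading order. Balls are known to be minimizers in perturbative regimes \cite{CN,MW,MP}, but other shapes do occur \cite{MNS}. For existence with kernels decaying faster than the dipolar one, see \cite{CDR}.

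This paper concerns the energy
\begin{equation}\label{energy}
E_{\lambda,\delta}(\Omega):=P(\Omega)-\frac{\lambda}{2|\log\delta|}\int_\Omega\int_{\R^2\setminus\Omega}\frac{\chi(|x-y|>\delta)}{|x-y|^3}\dd y\dd x
\end{equation}
on the class $\mathcal A_m$ of planar sets of finite perimeter and area $m$. Here $\lambda>0$ is the dipolar strength and $0<\delta<\frac12$ is a cutoff. The model goes back to Kent-Dobias and Bernoff \cite{KB} and was analyzed by Muratov and Simon \cite{MS}. Their main theorem states that for $\lambda<1$ the unit disk is the unique minimizer over $\mathcal A_\pi$, provided
\begin{equation}\label{old}
\frac{\lambda}{(1-\lambda)^5|\log\delta|}\le\sigma_2
\end{equation}
for a small universal constant $\sigma_2$. For $\lambda=1$ they showed that $E_{1,0}:=\lim_{\delta\to0}|\log\delta|E_{1,\delta}$ is the next-order $\Gamma$-limit. They left open the shape of minimizers for $\lambda\ge1$, and in particular the alternative between disks and stripes.

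We decide this alternative in favor of disks, and we replace the exponent $5$ in \eqref{old} by the optimal exponent $1$. The argument has to use the precise form of the kernel: the best straight stripe has an energy per mass within $8\%$ of that of the best disk, and for a modified kernel stripes do better than disks \cite[Theorem 2.8]{MS}.

We bound the dipolar kernel from below by a sum of Yukawa kernels, whose energies can be estimated by test functions. These are functions of the distance to a curve, as in the method of Payne and Weinberger \cite{PW}. The boundary of $\Omega$ itself is not a good enough choice of curve. We therefore move it part of the way towards a circle by damping its Fourier coefficients, and control the effect with Hurwitz's formulas \cite{H}. The moved curve may intersect itself, which requires some care. At short distances we use the convex hull, as Merlet and Pegon do \cite{MP}, together with a sliding chord computation of the kind that is classical in integral geometry.

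The paper is organized as follows. Section \ref{sec:main} states the results, and Section \ref{sec:general} collects representations of the energy. Section \ref{sec:simple} contains the main estimate, which concerns simply connected sets of moderate isoperimetric deficit. Elongated sets and sets with holes are treated in Section \ref{sec:holes}, and the theorems are proved in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

As in \cite{MS}, a \emph{generalized minimizer} is a finite collection of sets of total area $m$ that minimizes the sum of the energies. The natural unit of mass turns out to be
\[
m_*:=\frac{\pi e^2}{16}\,\delta^{2(\lambda-1)/\lambda}.
\]

\begin{thm}\label{thm:min}
There is a universal constant $\sigma>0$ such that the following holds for all $\lambda>0$, $0<\delta<\frac12$ and $m>0$.
\begin{enumerate}[(i)]
\item If $\delta\le\sigma\sqrt m$ and $m\le(1+\sigma)m_*$, then the disk is the unique minimizer of $E_{\lambda,\delta}$ over $\mathcal A_m$, up to translations.
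\item If $\delta^{1/\lambda}\le\sigma$ and $m\ge m_*/\sigma$, then every generalized minimizer consists of disks of equal area, and there is no minimizer in $\mathcal A_m$. The ratio of this area to $m_*$ tends to $1$ as $\delta^{1/\lambda}\to0$ and $m/m_*\to\infty$.
\end{enumerate}
\end{thm}

For fixed $m$ and $\lambda\ne1$, one of the two cases applies for all small $\delta$. In the setting of \eqref{old} we obtain the following.

\begin{cor}\label{cor:sub}
Let $0<\lambda<1$ and $\varkappa:=\frac{\lambda}{(1-\lambda)|\log\delta|}$. For $\delta$ below a universal constant, the unit disk is the unique minimizer over $\mathcal A_\pi$ if $\varkappa\le(\log4-1)^{-1}=2.58\ldots$, and it is not a minimizer if $\varkappa\ge5$. Moreover, it is the unique minimizer for every $\delta<\frac12$ if $\varkappa$ is below a universal constant.
\end{cor}

Behind these statements lies a sharp bound for the energy per mass.

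\begin{thm}\label{thm:sharp}
Every set $\Omega\subset\R^2$ of finite perimeter with $0<|\Omega|<\infty$ satisfies
\begin{equation}\label{sharp}
E_{1,0}(\Omega)\ge-P(\Omega)\log\frac{8|\Omega|}{P(\Omega)}\ge-\frac8e\,|\Omega|.
\end{equation}
Equality holds in the first inequality only for disks, and in both only for disks of radius $e/4$. If $\delta^{1/\lambda}\le\sigma$, then $E_{\lambda,\delta}(\Omega)/|\Omega|$ is also minimized by a disk.
\end{thm}

The closest results we know of are those of Frank and Ivanisvili \cite{FI} and of Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ}, according to which disks maximize the fractional $s$-perimeter at fixed perimeter. As $s\to1$, this corresponds to the bound $E_{1,0}\ge-P\log(2P/\pi)$. Inequality \eqref{sharp} gains the isoperimetric ratio $4\pi|\Omega|/P^2$ inside the logarithm, and this gain is what makes it useful under a mass constraint. A Coulomb analogue of \eqref{sharp} is proved in \cite{LW} by different means.

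\begin{remark}
For small cutoffs, two distant disks have less energy than a single one once $m>1.443\,m_*$, so the threshold in Theorem \ref{thm:min}(i) is optimal within this factor. We expect that generalized minimizers consist of disks for all masses. We do not prove this for $1+\sigma<m/m_*<1/\sigma$.
\end{remark}

\noindent\emph{Notation:} The letters $c$ and $C$ stand for positive universal constants, and $I_0,I_1,K_0,K_1$ are the modified Bessel functions. When the set is clear we write $A=|\Omega|$, $P=P(\Omega)$ and $D=1-4\pi A/P^2$. A set is \emph{regular} if it is open, bounded and connected and has a $C^2$-boundary.

\section{General considerations}\label{sec:general}

\subsection{Representations of the energy}

With $u_\varphi=(\cos\varphi,\sin\varphi)$, let
\[
T_\Omega(t):=\int_0^\pi|\Omega\setminus(\Omega+tu_\varphi)|\dd\varphi,\qquad
N_\eps(\Omega):=P\log\eps+\int_\eps^\infty\frac{T_\Omega(t)}{t^2}\dd t .
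\]
For any kernel $G\ge0$ we have $\int_\Omega\int_{\R^2\setminus\Omega}G(|x-y|)=2\int_0^\infty G(t)\,tT_\Omega(t)\dd t$, so that $N_\eps=-|\log\eps|E_{1,\eps}$ for $\eps<\frac12$. Slicing gives $T_\Omega(t)\le\min\{tP,\pi A\}$. Hence $N_\eps$ decreases to $N_0:=-E_{1,0}$ as $\eps\downarrow0$, and
\begin{equation}\label{trivial}
N_\eps(\Omega)\le P\log\tau+\pi A/\tau\qquad\text{for all }\tau\ge\eps.
\end{equation}
For sets at a positive distance from each other we have
\begin{equation}\label{split}
N_\eps(\Omega_1\cup\Omega_2)=N_\eps(\Omega_1)+N_\eps(\Omega_2)-\int_{\Omega_1}\int_{\Omega_2}\frac{\chi(|x-y|>\eps)}{|x-y|^3}\dd y\dd x.
\end{equation}
For a disk $B_r$ one finds $T_{B_r}'(t)=\pi\sqrt{(4r^2-t^2)_+}$, and therefore
\begin{equation}\label{disk}
N_\eps(B_r)=2\pi r\log(4r)+\omega_\eps(r),\qquad \omega_\eps(r):=\int_0^\eps\frac{2\pi rt-T_{B_r}(t)}{t^2}\dd t .
\end{equation}
The function $\omega_\eps$ is nonnegative, decreases for $r>\eps$, and tends to zero in $C^2_{\rm loc}(0,\infty)$ as $\eps\to0$.

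Finally, since $K_0(k|x|)/2\pi$ is the Green's function of $-\Delta+k^2$, we have for $k>0$
\begin{equation}\label{yukawa}
Y_k(\Omega):=\frac{k^2}{\pi}\int_0^\infty K_0(kt)\,tT_\Omega(t)\dd t=\min_{v\in H^1(\R^2)}\int_{\R^2}\left(k^{-2}|\nabla v|^2+(v-\chi_\Omega)^2\right)\dd x .
\end{equation}

\subsection{Rescaling}

A change of variables gives
\begin{equation}\label{scale}
N_{\alpha\eps}(\alpha\Omega)=\alpha\left(N_\eps(\Omega)+P(\Omega)\log\alpha\right).
\end{equation}
With $\ell:=\delta^{(\lambda-1)/\lambda}$ it follows that
\begin{equation}\label{reduce}
E_{\lambda,\delta}(\Omega)=-\frac{\lambda\ell}{|\log\delta|}\,N_{\eps}(\Omega/\ell),\qquad \eps=\delta/\ell=\delta^{1/\lambda}.
\end{equation}
Thus it suffices to maximize $N_\eps$. In these variables $m_*$ becomes $m_0:=\pi e^2/16$.

\subsection{Results from the literature}

By \cite[Propositions 4.1 and 4.5]{MS}, generalized minimizers of $E_{1,\eps}$ exist for all $m>0$ and $\eps<\frac12$, and their pieces are bounded open sets with $C^2$-boundaries.

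We also use the inequalities of Sz.-Nagy \cite{N}. Let $U$ be a domain bounded by finitely many $C^2$-arcs, and let $l(t)$ be the length of the set of points of $U$ at distance $t$ from $\partial U$. Then for almost every $t>0$
\begin{equation}\label{nagy}
l(t)\le\begin{cases}\big(P(U)-2\pi(1-h)t\big)_+&\text{if $U$ is bounded and has $h$ holes},\\ P(U)+2\pi t&\text{if $\R^2\setminus U$ is compact and connected}.\end{cases}
\end{equation}
Integration yields Bonnesen's inequality: a simply connected regular set with $P=2\pi$ contains a disk of radius $1-\sqrt D$.

\section{Simply connected sets of moderate deficit}\label{sec:simple}

In this section $\Omega$ is regular and simply connected with $P=2\pi$, so that $A=\pi(1-D)$. We compare it with the unit disk through
\[
Z(t):=\frac{T_{B_1}(t)-T_\Omega(t)}{\pi^2},\qquad \Lambda_k:=\frac{Y_k(B_1)-Y_k(\Omega)}{\pi}=k^2\int_0^\infty K_0(kt)\,tZ(t)\dd t .
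\]
We begin with short distances.

\begin{lemma}\label{lem:chords}
We have $Z(t)\ge0$ for $0<t\le t_0:=\min\{1,2(1-\sqrt D)\}$.
\end{lemma}

\begin{proof}
Let $\Omega_c$ be the convex hull of $\Omega$, with perimeter $P_c$. We measure lines by $\mathrm dp\,\mathrm d\varphi$, where $\varphi\in[0,\pi)$ is the direction and $p$ is the offset. Let $Q(s)$ be the measure of the lines whose chord in $\Omega_c$ is longer than $s$, so that $T_{\Omega_c}(t)=\int_0^tQ$. Each interval of a slice of $\Omega$ contributes to $T_\Omega(t)$ at most the smaller of $t$ and its length. Crofton's formula therefore gives $T_\Omega(t)\le T_{\Omega_c}(t)+t(2\pi-P_c)$.

It now suffices to show that for $s=2\sin\vartheta<t_0$, where $\vartheta\le\pi/6$,
\begin{equation}\label{bicycle}
Q(s)\cos\vartheta\le P_c-\pi s\sin\vartheta .
\end{equation}
Indeed, this implies $Q(s)+2\pi-P_c\le2\pi\cos\vartheta=T_{B_1}'(s)$.

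By approximation from outside we may assume that $\partial\Omega_c$ is smooth with positive curvature. By Bonnesen's inequality, the longest chord in each direction is longer than $s$. For $\varphi\in[0,2\pi)$, let $x_1(\varphi)$ and $x_2=x_1+su_\varphi$ be the endpoints of the chord of length $s$ that lies to the right of the longest chord in the direction $u_\varphi$. The positively oriented tangents at $x_1$ and $x_2$ have directions $\varphi-\alpha$ and $\varphi+\beta$, with $\alpha,\beta>0$ and $\alpha+\beta<\pi$.

Differentiating $x_2-x_1=su_\varphi$ shows that the signed speeds of $x_1$ and $x_2$ are $s\cos\beta/\sin(\alpha+\beta)$ and $s\cos\alpha/\sin(\alpha+\beta)$. Both points go around once, so each speed integrates to $P_c$. Moreover,
\[
Q(s)=-\int_0^{2\pi}x_1\cdot u_\varphi'\dd\varphi=\int_0^{2\pi}x_1'\cdot u_\varphi\dd\varphi=\int_0^{2\pi}\frac{s\cos\alpha\cos\beta}{\sin(\alpha+\beta)}\dd\varphi .
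\]
Consequently, twice the difference of the two sides of \eqref{bicycle} equals
\[
\int_0^{2\pi}\frac{s}{\sin(\alpha+\beta)}\Big[\cos\beta\,\big(1-\cos(\alpha-\vartheta)\big)+\cos\alpha\,\big(1-\cos(\beta-\vartheta)\big)\Big]\dd\varphi .
\]
The bracket is nonnegative if $\alpha,\beta\le\pi/2$. If, say, $\beta>\pi/2$, then $\cos\alpha>|\cos\beta|$ and $|\alpha-\vartheta|\le\beta-\vartheta$, so it is nonnegative as well.
\end{proof}

The next lemma is the core of the argument. For $k>0$ and $0\le\rho<1$ we set
\begin{gather*}
b:=\frac{I_1(k\rho)}{K_1(k\rho)},\qquad \eta:=\left(\frac{K_1(k)}{\rho K_1(k\rho)}\right)^2,\qquad
v_0:=kK_0(k)\big(I_1(k)-bK_1(k)\big),\\
v_1:=k^2K_1(k)\big(I_1(k)-bK_1(k)\big),\qquad g:=1-2v_0-\eta,\qquad g_+:=k^{-2}v_1^2-v_0^2 .
\end{gather*}
For $\rho=0$ this means $b=0$ and $\eta=k^2K_1(k)^2$.

\begin{lemma}\label{lem:yukawa}
For all $k>0$ and $0\le\rho<1$ we have
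\begin{equation}\label{PW}
\Lambda_k\ge2bK_1(k)^2+\eta\,(D-\rho^2).
\end{equation}
The term $\frac{g^2}{g+v_1}D$ may be added to the right-hand side if $D<\frac12$ and
\begin{equation}\label{cond}
1-\sqrt{1-2D}\le\frac{4g_+}{v_0^2+2g}.
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: The profile.}
Define
\[
V(r):=\begin{cases}1-kK_1(k)\big(I_0(kr)+bK_0(kr)\big)&\text{for }\rho\le r\le1,\\ v_0K_0(kr)/K_0(k)&\text{for }r\ge1,\end{cases}
\]
and $V(r):=V(\rho)$ for all real $r<\rho$. By the Wronskian identity, $V$ is $C^1$, with $V(1)=v_0$ and $(1-V(\rho))^2=\eta$. Moreover, $|V'|$ increases up to $r=1$, where it equals $v_1$, and then decreases.

Let $\chi=\chi(r<1)$ and $\phi:=k^{-2}V'^2+(V-\chi)^2$. Then $\phi=\eta$ for $r\le\rho$, and $\phi$ is nondecreasing for $r<1$. On $(\rho,1)$ and on $(1,\infty)$ we have $k^{-2}(V''+V'/r)=V-\chi$, and hence $\phi=-\big(r(k^{-2}V'^2-(V-\chi)^2)\big)'$. Integrating this identity, and testing the equation with $r(V-\chi)$, we obtain
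\begin{equation}\label{moments}
\int_1^\infty\phi=g_+,\qquad\int_\rho^\infty(\phi-\eta\chi)=g,\qquad
2\pi\int_\rho^\infty\phi\,r\dd r=\frac{2\pi v_1}{k^2}=Y_k(B_1)-2\pi bK_1(k)^2 .
\end{equation}
In particular $g>0$. In the last equality we used that $V(|x|)$ is the minimizer in \eqref{yukawa} for $B_1$ when $\rho=0$.

\step{Step 2: The auxiliary curve.}
Let $\gamma(s)=\sum c_ne^{ins}$ be the positively oriented arc length parametrization of $\partial\Omega$. After a rigid motion, $c_0=0$ and $c_1\ge0$. Hurwitz's formulas read $\sum n^2|c_n|^2=1$ and $\sum n|c_n|^2=1-D$. Thus
\[
D=\sum n(n-1)|c_n|^2\ge2\sum_{n\ne1}|c_n|^2 .
\]
For $\theta\in[0,1]$ let $\tilde\gamma:=\theta\gamma+(1-\theta)c_1e^{is}$ and $q:=c_1^2+\theta^2(1-c_1^2)\in[\theta^2,1]$. Then $|\tilde\gamma'|\le1$. The length $L$ and the signed area $\tilde A$ of $\tilde\gamma$ satisfy
\begin{equation}\label{curve}
L\le2\pi\sqrt q\le\pi(1+q),\qquad\tilde A=\pi(q-\theta^2D),\qquad\int_0^{2\pi}|\gamma-\tilde\gamma|^2\dd s\le\pi(1-\theta)^2D .
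\end{equation}
All estimates below are stable under small perturbations of $\tilde\gamma$ in $W^{1,\infty}$, so we may treat $\tilde\gamma$ as a polygon in general position.

The components of the complement of $\tilde\gamma$ are its faces. The bounded faces are simply connected, and the winding numbers on the two sides of an edge differ by one. We call a face \emph{inner} if its winding number is odd and at most $1$, and \emph{outer} if its winding number is even and at most $0$. Let $W_j$ be the set where the winding number is at least $j$, and put $L_+:=\sum_{j\ge2}P(W_j)$. The inner faces have total perimeter at most $L$, and the outer faces have total perimeter at most $L-L_+$. We write $\chi_*$ for the characteristic function of the union of the inner faces, and $A_*\le L^2/4\pi\le\pi q$ for its area.

\step{Step 3: The test function.}
Let $d$ be the distance to $\tilde\gamma$. Set $v:=V(1-d)$ on inner faces, $v:=V(1+d)$ on outer faces, and $v:=v_0$ on $W_2$. This function is Lipschitz, and \eqref{yukawa} gives
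\begin{equation}\label{test}
Y_k(\Omega)\le\int\big(k^{-2}|\nabla v|^2+(v-\chi_*)^2\big)+(2v_0-1)(A_*-A)+2\int(\chi_*-\chi_\Omega)(v-v_0).
\end{equation}

Put $r_1:=(1-q)/2$. By \eqref{nagy} and \eqref{curve}, the level set $\{1-d=r\}$ in the inner faces has length at most $2\pi(r-r_1)_+$. With $\eta':=\phi(\max\{r_1,\rho\})$, the coarea formula bounds the contribution of these faces to the first integral by
\[
\eta'A_*+2\pi\int_\rho^1(\phi-\eta')(r-r_1)\dd r .
\]
Here we may replace $\eta'$ by $\eta$. This is trivial if $r_1\le\rho$. Otherwise $\eta'\ge\eta$, and
\[
2\pi\int_\rho^1(r-r_1)\dd r=\pi q+\pi\rho(2r_1-\rho)\ge A_*.
\]
In the outer faces, the level set $\{1+d=r\}$ has length at most $2\pi(r-r_1)-L_+$. By \eqref{moments}, the first integral in \eqref{test} is therefore at most
\[
Y_k(B_1)-2\pi bK_1(k)^2+\eta\big(A_*-\pi(1-\rho^2)\big)-\pi(1-q)g-g_+L_++v_0^2|W_2| .
\]

The last integrand in \eqref{test} vanishes unless $\gamma$ and $\tilde\gamma$ have different winding numbers around the point. Such a point has the form $\tilde\gamma(s)+\tau(\gamma(s)-\tilde\gamma(s))$ with $\tau\in[0,1]$. At this point $|v-v_0|\le v_1\tau|\gamma-\tilde\gamma|$, and the Jacobian of the map in $(s,\tau)$ is at most $|\gamma-\tilde\gamma|$. By \eqref{curve}, the last term of \eqref{test} is thus at most $\pi v_1(1-\theta)^2D$.

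Inserting $2v_0-1=-g-\eta$ and the value of $\tilde A$, we arrive at
\begin{equation}\label{almost}
\Lambda_k\ge2bK_1(k)^2+\eta(D-\rho^2)+\big(g(1-\theta^2)-v_1(1-\theta)^2\big)D-\frac X\pi,
\end{equation}
where $X:=v_0^2|W_2|+g(\tilde A-A_*)-g_+L_+$. For $\theta=1$ the curve is simple and $X=0$, which proves \eqref{PW}.

\step{Step 4: Under \eqref{cond} we have $X\le0$.}
Let $L_1:=P(W_1)$ and $L':=2\pi\sqrt q\ge L_1+L_+$. Since $q\ge\theta^2$, we have
\[
(1-D)L'^2\le4\pi\tilde A\le4\pi\sum_{j\ge1}|W_j|.
\]
The sets $W_j$ are nested, so the isoperimetric inequality gives $4\pi|W_j|\le L_1P(W_j)$. Thus $L_1\ge(1-D)L'$ and $L_+<L'/2$. The isoperimetric inequality also gives $(1-D)L'^2\le(L'-L_+)^2+L_+^2$, whence $L_+\le\pi(1-\sqrt{1-2D})$.

Finally, $\tilde A-A_*\le2\sum_{j\ge2}|W_j|$, and so
\[
X\le(v_0^2+2g)\frac{L_+^2}{4\pi}-g_+L_+\le0
\]
by \eqref{cond}. The choice $\theta=v_1/(g+v_1)$ in \eqref{almost} concludes the proof.
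\end{proof}

We now sum over a geometric sequence of values of $k$.

\begin{prop}\label{prop:moderate}
If $D\le0.7$ and $\eps>0$ is below a universal constant, then
\[
\Lambda:=\frac{N_\eps(B_1)-N_\eps(\Omega)}{2\pi}\ge\log\frac1{1-D}+\frac{D}{1000}.
\]
\end{prop}

\begin{proof}
\step{Step 1: Decompose the kernel.}
Recall that $\int_0^\infty y^{s-1}K_0(y)\dd y=2^{s-2}\Gamma(s/2)^2$. Poisson summation in $\log t$ gives, with $\tau_n=\pi n/\log2$,
\[
\Sigma(t):=\frac{2\log2}{\pi}\sum_{j\in\mathbb Z}(2^jt)^3K_0(2^jt)=\sum_{n\in\mathbb Z}\frac{\Gamma(\frac32+i\tau_n)^2}{\Gamma(\frac32)^2}\left(\frac t2\right)^{-2i\tau_n}.
\]
The $n$-th term has modulus $(1+4\tau_n^2)/\cosh(\pi\tau_n)$. Hence $|\Sigma-1|\le2.2\cdot10^{-4}$ and $|t\Sigma'|\le2\cdot10^{-3}$. Set $w:=\log2/(1+2.2\cdot10^{-4})>0.6929$ and
\[
G(t):=\frac{2w}{\pi}\sum_{j\le J}2^{3j}K_0(2^jt),\qquad R(t):=t^{-3}-G(t)\ge0 .
\]
We fix the integer $J\ge3$ so large that
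\begin{equation}\label{ripple}
R(t)\le4.5\cdot10^{-4}\,t^{-3},\qquad|R'(t)|\le3.5\cdot10^{-3}\,t^{-4}\qquad\text{for }t\ge\tfrac14 .
\end{equation}
Since $\Lambda=\frac\pi2\int_\eps^\infty t^{-2}Z$, we have
\begin{equation}\label{decomp}
\Lambda=w\sum_{j\le J}2^j\Lambda_{2^j}-\frac\pi2\int_0^\eps G\,tZ\dd t+\frac\pi2\int_\eps^\infty R\,tZ\dd t .
\end{equation}

\step{Step 2: Estimate the two integrals.}
Let $Z_\circ$ be defined like $Z$, with the disk of area $A$ in place of $\Omega$. Then $0\le Z_\circ\le D$. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL},
\[
H(t):=\int_0^ts\,(Z_\circ-Z)\dd s\ge0 .
\]
Moreover, $H(t)=0$ for $t\ge\pi$, because both sets have the same area and diameter at most $\pi$. As $G$ is decreasing, an integration by parts gives $\int_0^\eps G\,tZ\le\int_0^\eps G\,tZ_\circ=o(1)D$ as $\eps\to0$.

In the last term of \eqref{decomp} we may drop the range $t\le t_0$ by Lemma \ref{lem:chords}. Note that $t_0>\frac14$. If $D\ge\frac14$, then $t_0=2(1-\sqrt D)$, and the trivial bound $Z\ge D-1$ together with \eqref{ripple} shows that this term is at least $-7\cdot10^{-4}$.

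If $D\le\frac14$, then $t_0=1$. Since $t^4K_1(t)\ge0.6$ on $[1,\pi]$, we get
\[
\int_1^\infty R\,tZ\ge-\int_1^\pi RH'\ge-\int_1^\pi|R'|H\ge-\frac{3.5\cdot10^{-3}}{0.6}\int_0^\infty K_1H .
\]
By \eqref{PW} with $\rho=0$,
\[
\int_0^\infty K_1H=\int_0^\infty K_0\,t(Z_\circ-Z)\le D-\Lambda_1\le0.64\,D.
\]
In this case the last term of \eqref{decomp} is therefore at least $-0.006\,D$.

\step{Step 3: Estimate the sum.}
For $j\le-3$ and $j\ge4$ we use \eqref{PW} with $\rho=0$. As $kK_1(k)$ is decreasing, these terms contribute at least
\[
\big(8^{-3}K_1(\tfrac18)^2+\tfrac18\cdot16^{-2}K_1(\tfrac1{16})^2\big)D\ge0.243\,D
\]
to $\sum2^j\Lambda_{2^j}$.

For $k\in\{\frac14,\frac12,1,2,4,8\}$ we use Lemma \ref{lem:yukawa} with the value of $\rho$ listed in the table below. The additional term is used for $k\in\{\frac12,1,2,4\}$ in the first three rows, for $k\in\{\frac12,1,2\}$ in the fourth row, and not at all in the others. With
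\[
S_0:=\sum2kbK_1(k)^2,\qquad S_1:=\sum k\eta,\qquad S_2:=\sum\frac{kg^2}{g+v_1},
\]
each summed over the relevant values of $k$, the first term of \eqref{decomp} is at least
\[
w\big(S_0+S_1(D-\rho^2)+(S_2+0.243)D\big)\ge\Phi(D).
\]
The entries $S_i$ are sums of at most six expressions in tabulated Bessel functions \cite{AS}, rounded to four decimals.
\begin{center}
\begin{tabular}{c|c|ccc|c|c}
range of $D$&$\rho$&$S_0$&$S_1$&$S_2$&$\Phi(D)$&$c_*$\\\hline
$[0,0.055]$&$0$&$0$&$1.0911$&$0.1700$&$1.042D$&$0.013$\\
$[0.055,0.2]$&$0.3$&$0.1087$&$1.3108$&$0.1206$&$1.160D-0.0065$&$0.011$\\
$[0.2,0.33]$&$0.5$&$0.3492$&$1.7123$&$0.0739$&$1.406D-0.0548$&$0.016$\\
$[0.33,0.45]$&$0.6$&$0.5566$&$2.0768$&$0.0317$&$1.629D-0.1324$&$0.006$\\
$[0.45,0.53]$&$0.7$&$0.8635$&$2.6874$&$0$&$2.030D-0.3142$&$0.003$\\
$[0.53,0.6]$&$0.75$&$1.0751$&$3.1720$&$0$&$2.366D-0.4914$&$0.014$\\
$[0.6,0.7]$&$0.8$&$1.3468$&$3.8797$&$0$&$2.856D-0.7874$&$0.011$
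\end{tabular}
\end{center}
Condition \eqref{cond} holds where it is needed. In the first four rows its left-hand side is at most $0.06$, $0.23$, $0.42$ and $0.684$, while its right-hand side is at least $0.43$, $0.43$, $0.45$ and $0.69$ for the values of $k$ in question.

In each row, $\Phi(D)\ge\log\frac1{1-D}+c_*D$ holds at both endpoints, and hence on the whole range by convexity. The loss in Step 2 is at most $(0.006+o(1))D$ in the first three rows, $(0.0022+o(1))D$ in the fourth, and $(0.0016+o(1))D$ in the others. This proves the claim.
\end{proof}

\section{Elongated sets and sets with holes}\label{sec:holes}

From now on $\eps>0$ is below a universal constant. For the remaining sets it suffices to use a single Yukawa kernel and the profile of a straight stripe.

\begin{lemma}\label{lem:stripe}
Let $\Omega$ be regular with $P\ge3$, and let its holes have perimeters $2\pi r_1,\dots,2\pi r_h$, where $h\ge0$. Then
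\[
N_\eps(\Omega)\le2.934\,A-0.0475\,P+0.608-\sum_{i=1}^h\big(0.607-0.712\,e^{-4r_i}\big).
\]
\end{lemma}

\begin{proof}
The maximum of $y^3K_0(y)$ is attained between $2.5$ and $2.6$ and is less than $0.976$. Thus $t^{-3}-\frac{8}{0.976}K_0(2t)\ge0$. We integrate this kernel against the bound $T_\Omega\le tP$ for $t\le\frac54$ and against $T_\Omega\le\pi A$ for $t\ge\frac54$. Since $\int_0^{5/2}y^2K_0>0.898$ and $\int_{5/2}^\infty yK_0=\frac52K_1(\frac52)>0.18472$, this gives
\begin{equation}\label{single}
N_\eps(\Omega)\le(-0.6969+o(1))P+1.3242\,A+\frac{2\pi}{0.976}\,Y_2(\Omega).
\end{equation}

Let $d$ be the distance to $\partial\Omega$ and $a:=\frac12\log2$. We test \eqref{yukawa} with $v=1-\frac12\cosh(2(a-d)_+)$ in $\Omega$ and $v=\frac38e^{-2d}$ outside. The integrand equals $\frac14\cosh(4(a-d)_+)$ inside and $\frac9{32}e^{-4d}$ outside. By \eqref{nagy}, the inner level set $\{d=t\}$ has length at most $P-2\pi(1-h)t$ for $t\le a$. The outer one has length at most $P+2\pi(1-h)t+2\pi\sum(t-r_i)_+$. Integrating, we find
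\[
Y_2(\Omega)\le\frac A4+\Big(\frac3{16}-\frac a4\Big)P+\frac{\pi a^2}{4}(1-h)+\frac{9\pi}{256}\sum_{i=1}^he^{-4r_i}.
\]
Inserting this into \eqref{single} gives the result.
\end{proof}

\begin{cor}\label{cor:simple}
Let $\Omega$ be regular and simply connected, let $A=\pi r^2$, and assume $\eps\le cA/P$. Then
\begin{equation}\label{simple}
N_\eps(\Omega)\le P\log\frac{8A}{P}-\frac{PD}{1000}+\omega_\eps(r).
\end{equation}
\end{cor}

\begin{proof}
For $D\le0.7$ this follows from Proposition \ref{prop:moderate}, \eqref{scale} and \eqref{disk}, since $\omega_\eps(P/2\pi)\le\omega_\eps(r)$. For $D\ge0.7$ we rescale so that $P=8A/e$. Then $P=\pi e/(2(1-D))>14.2$, and Lemma \ref{lem:stripe} gives $N_\eps\le P-0.004P$. As $\log(8A/P)=1$, this implies \eqref{simple}, which is invariant under the rescaling \eqref{scale}.
\end{proof}

We next subtract a multiple of the mass. Let
\[
\mu:=\max_{1/2\le r\le1}\frac{N_\eps(B_r)}{\pi r^2},\qquad F(\Omega):=N_\eps(\Omega)-\mu|\Omega|,
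\]
and let $f(m)$ be the value of $F$ on the disk of area $m$. By \eqref{disk}, $\mu\to8/e$ as $\eps\to0$, and we may assume $8/e\le\mu\le2.944$. The limit of $f$ has a nondegenerate maximum at $m_0$, with value zero. Hence there is a universal $\kappa_0>0$ such that for all small $\eps$ we have
\begin{equation}\label{f}
f\le0,\qquad|f'|\le\tfrac1{100},\qquad-C\le f''\le-c\qquad\text{on }[m_0-2\kappa_0,m_0+2\kappa_0].
\end{equation}
Moreover, $f$ vanishes at a point $m_\eps$ with $m_\eps\to m_0$.

\begin{lemma}\label{lem:fill}
If a regular set $\Omega$ has a hole, then either $F(\Omega)\le-0.007$, or one of its holes $U$ satisfies $F(\Omega)\le F(\Omega\cup\overline U)-|U|/50$.
\end{lemma}

\begin{proof}
For a hole $U$ and $\Omega':=\Omega\cup\overline U$ we have
\[
F(\Omega)-F(\Omega')=N_\eps(U)+\mu|U|-\int_U\int_{\R^2\setminus\Omega'}\frac{\chi(|x-y|>\eps)}{|x-y|^3}\dd y\dd x .
\]
Suppose first that $P(U)\le2\pi\cdot0.178$. Then $|U|\le0.089\,P(U)$, and \eqref{trivial} with $\tau=0.28$ gives $N_\eps(U)+\mu|U|\le-0.1\,|U|$.

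Suppose next that the outer boundary of $\Omega$ has length at most $6.45$, so that $|\Omega'|\le6.45^2/4\pi$. By rearrangement, the inner integral is at least $2\pi(|\Omega'|/\pi+\eps^2)^{-1/2}\ge6.11$. Since $N_\eps(U)\le\pi|U|$ by \eqref{trivial} and $\pi+\mu<6.09$, the second alternative holds again.

In the remaining case all $r_i$ exceed $0.178$ and $P\ge7.568$. Lemma \ref{lem:stripe} then gives $F(\Omega)\le-0.0475P+0.351\le-0.007$.
\end{proof}

\begin{prop}\label{prop:alt}
For every $\kappa\in(0,\kappa_0]$ there is $\zeta>0$ such that for $\eps\le\zeta$ every regular set $\Omega$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $|\Omega|\le\frac1{10}$ and $F(\Omega)\le-P(\Omega)/3$;
\item $F(\Omega)\le-\zeta$;
\item $\big||\Omega|-m_0\big|\le\kappa$ and $F(\Omega)\le f(|\Omega|)-c\big(D(\widehat\Omega)+|\widehat\Omega\setminus\Omega|\big)$, where $\widehat\Omega$ is obtained from $\Omega$ by filling all holes.
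\end{enumerate}
In particular, $F(\Omega)\le0$.
\end{prop}

\begin{proof}
By \eqref{trivial} with $\tau=0.3$, every set with $A/P\le\frac1{10}$ satisfies $F\le-P/3$. This includes all sets with $A\le\frac1{10}$. So let $|\Omega|>\frac1{10}$ and $F(\Omega)>-\zeta$, with $\zeta<0.007$. Applying Lemma \ref{lem:fill} repeatedly, we get
\begin{equation}\label{filled}
-\zeta<F(\Omega)\le F(\widehat\Omega)-|\widehat\Omega\setminus\Omega|/50 .
\end{equation}

Let $A=\pi r^2$, $P$ and $D$ now refer to $\widehat\Omega$. As $P\ge1$, we must have $A/P>\frac1{10}$. Corollary \ref{cor:simple} gives
\[
-\zeta<P\Big(\log\frac{8A}{P}-\frac{8A}{eP}\Big)-\frac{PD}{1000}+\omega_\eps(r).
\]
The bracket is nonpositive and vanishes only for $A/P=e/8$. Hence $A/P\to e/8$, $D\to0$ and $r\to e/4$, uniformly as $\zeta\to0$. In particular, we may assume $\log(4r)\le1+\frac1{2000}$.

Put $p:=P/(2\pi r)=(1-D)^{-1/2}$, and note that $p-1\le p\log p$ and $p-1\le pD$. Then \eqref{simple} and \eqref{disk} yield
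\[
F(\widehat\Omega)-f(A)\le2\pi r\Big((p-1)\log(4r)-p\log p-\frac{pD}{1000}\Big)\le-\frac{PD}{2000}.
\]
Thus $F(\widehat\Omega)\le0$, and \eqref{filled} gives $|\widehat\Omega\setminus\Omega|\le50\zeta$. For small $\zeta$, alternative (c) now follows from \eqref{filled} and the bound on $f'$ in \eqref{f}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\step{Step 1: The inequalities.}
By Proposition \ref{prop:alt} and \eqref{split}, we have $F\le0$ for all bounded smooth open sets. Any $\Omega$ of finite perimeter and finite area is the $L^1$-limit of such sets $\Omega_j$ with $P(\Omega_j)\to P(\Omega)$, see \cite[Theorem 13.8]{M}. Then $N_\eps(\Omega_j)\to N_\eps(\Omega)$ for fixed $\eps>0$. Hence $N_\eps(\Omega)\le\mu|\Omega|$, with equality for a disk. By \eqref{reduce}, this is the last claim of the theorem.

Letting $\eps\to0$ gives $N_0(\Omega)\le\frac8e|\Omega|$. Applying this to $\alpha\Omega$ with $\alpha=eP/(8A)$ and using \eqref{scale}, we obtain the first inequality in \eqref{sharp}. The second one follows from $\log x\le x/e$, where equality holds only for $x=e$.

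\step{Step 2: The equality cases.}
Disks give equality in the first inequality by \eqref{disk}. Conversely, after rescaling we may suppose $N_0(\Omega)=\frac8e|\Omega|$. Choose $\Omega_j$ as above, and let $\eps=\eps_j\to0$ so slowly that $F(\Omega_j)\to0$. By \eqref{split}, both the sum of $F$ over the connected components of $\Omega_j$ and their total interaction tend to zero.

We apply Proposition \ref{prop:alt} with $\kappa=\kappa_0$. Eventually no component is of type (b), and the total area of those of type (a) tends to zero. The components of type (c) are bounded in number. By \eqref{f} and Bonnesen's inequality, each of them is within $o(1)$ in $L^1$ of a disk of radius $e/4$. These disks stay in a bounded region, because $\Omega_j$ converges in $L^1$. Since the interaction tends to zero, there is only one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
By \eqref{reduce} it suffices to maximize the sum of $N_\eps$, or equivalently of $F$, over collections of total area $m$.

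\step{Step 1: The case that $m$ is close to $m_0$ or large.}
Fix $\kappa\le\kappa_0$, take $\zeta$ from Proposition \ref{prop:alt}, and let $\zeta':=\min\{\zeta,\kappa\}/3$. If $m$ is close to $m_0$ and $\eps$ is small, then $f(m)>-\zeta'$. If $m$ is large, then $n=\lfloor m/m_\eps\rfloor$ equal disks give $nf(m/n)\ge-C/n>-\zeta'$ by \eqref{f}. In both cases, the sum of $F$ over the pieces of a generalized minimizer exceeds $-\zeta'$.

The pieces have finitely many connected components, all of them regular. By \eqref{split}, the collection of these components is again a generalized minimizer. None of them is of type (b). Those of type (a) have total perimeter at most $3\zeta'$, and thus total area $m'\le\kappa$. In particular, there is a component of type (c).

Every component of type (c) is a disk, since otherwise replacing it by a disk would increase $F$. If $m'>0$, we could remove the components of type (a) and add their area to one of the disks. This would increase the sum by at least $\frac13\sqrt{4\pi m'}-m'/100>0$, which is impossible.

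So all components are disks with areas within $\kappa$ of $m_0$. The areas are equal because $f$ is strictly concave. No piece contains two of the disks, since their interaction in \eqref{split} would be positive. If $m$ is close to $m_0$, there is exactly one disk.

If $m$ is large, there are several. Moving them apart shows that a minimizer in $\mathcal A_m$ would be a generalized minimizer, so none exists. As $\kappa$ was arbitrary, this proves (ii). It also proves (i) for $m_0\le m\le(1+\sigma)m_0$, where the hypothesis on $\delta$ gives $\eps\le C\sigma$.

\step{Step 2: Smaller masses.}
Let $m<m_0$ and $\alpha:=\sqrt{m_0/m}>1$. The hypothesis of (i) gives $\alpha\eps\le\sigma\sqrt{m_0}$. By \eqref{scale},
\[
N_\eps(\Omega)=\alpha^{-1}N_{\alpha\eps}(\alpha\Omega)-P(\Omega)\log\alpha .
\]
The disk is the unique maximizer of the first term by Step 1, and of the second by the isoperimetric inequality.
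\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
Here $\log\ell=1/\varkappa$, so $\pi\le m_*$ is equivalent to $1/\varkappa\ge\log4-1$. The first claim thus follows from Theorem \ref{thm:min}(i).

By \eqref{disk}, two distant disks of radius $r/\sqrt2$ have a larger total value of $N_0$ than $B_r$ if and only if $\log(4r)>\log2/(2-\sqrt2)=1.1832\ldots$. If $\varkappa\ge5$, then $r=1/\ell\le1$ satisfies $\log(4r)\ge1.186$, and $\eps\le\delta$. This gives the second claim.

Finally, if $\delta$ is bounded away from zero and $\varkappa$ is small, then $\lambda\le\frac12$. Condition \eqref{old} is then satisfied, and \cite[Theorem 2.1]{MS} applies.
\end{proof}

\end{document}
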